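\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\im}{\operatorname{im}}

\newtheorem{theorem}{Theorem}[subsection]
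\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{subsection}

\begin{document}

\title[Kac Modules of Type P via Kostant's Theorem]{Complexity and Support Varieties of Type P Kac Modules via Kostant's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B55, 17B10; Secondary 17B56}
\keywords{Periplectic Lie superalgebra, Kac module, complexity, support variety, Lie algebra homology}

\begin{abstract}
We give a short proof of the theorem of Boe and Kujawa which determines the complexity, the $z$-complexity, and the support and associated varieties of the thick Kac modules for $\fp(n)$. An element of $\fp(n)_{-1}$ acts on a Kac module as a Chevalley--Eilenberg differential, and Kostant's theorem decides when its homology vanishes. Both complexities are then Krull dimensions which can be read off from the resulting rank variety.
\end{abstract}

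\maketitle

\section{Introduction}\label{S:intro}

\subsection{Background}
Let $\fg=\fp(n)=\fg_{-1}\oplus\fg_0\oplus\fg_1$ be the complex Lie superalgebra of type $P$, and let $\FF$ be the category of finite-dimensional $\fg$-supermodules on which the action of $\fg_0=\gl(n)$ integrates to $\GL(n)$. Two measures of the size of the minimal projective resolution of a module $M$ in $\FF$ were studied by Boe, Kujawa, and Nakano \cite{BKN4}. The \emph{complexity} $c_\FF(M)$ records how fast the dimensions of its terms grow, and the \emph{$z$-complexity} $c_z(M)$ records how fast their numbers of indecomposable summands grow. For Kac modules and simple modules over $\gl(m|n)$, those authors expressed both invariants through the support varieties $\VV$ of \cite{BKN1} and the associated variety $\XX$ of Duflo and Serganova \cite{DS}.

Boe and Kujawa \cite{BK} proved the corresponding theorem for the thick Kac modules $\Delta(\mu)$ of $\fp(n)$. Their upper bounds come from a projective resolution built recursively with the translation functors of \cite{BDE}. They describe its summands by weight diagrams, count them, and estimate their dimensions. Their lower bounds come from a separate calculation with Littlewood--Richardson coefficients. The purpose of this paper is to prove the theorem directly from the definition of $\Delta(\mu)$ and classical facts about $\GL(n)$.

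\subsection{Main Results}
Let $\mu=(\mu_1\ge\dots\ge\mu_n)\in\Z^n$. A \emph{run} of $\mu$ is a maximal block of equal entries. Identify $\fg_{-1}$ with the skew-symmetric $n\times n$ matrices, and let $Y_k\subseteq\fg_{-1}$ be the variety of those of rank at most $2k$. Let $\ff\subseteq\fg$ be the detecting subalgebra, recalled in Section~\ref{SS:detecting}.

\begin{theorem}[Boe--Kujawa]\label{T:main}
Suppose $\mu$ has $o$ runs of odd size, and put $m=(n-o)/2$. Then
\begin{enumerate}
\item $c_\FF(\Delta(\mu))=\binom n2-\binom o2$ and $c_z(\Delta(\mu))=m$;
\item $\VV_{\fg_{-1}}(\Delta(\mu))=\XX_{\Delta(\mu)}=Y_m$, \ $\VV_{(\fg,\fg_\ev)}(\Delta(\mu))=\{0\}$, and $\VV_{(\ff,\ff_\ev)}(\Delta(\mu))=\ff_\od\cap Y_m$;
\item $c_\FF(\Delta(\mu))=\dim\XX_{\Delta(\mu)}+\dim\VV_{(\fg,\fg_\ev)}(\Delta(\mu))$ and $c_z(\Delta(\mu))=\dim\VV_{(\ff,\ff_\ev)}(\Delta(\mu))$.
\end{enumerate}
\end{theorem}

\subsection{Overview}
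Section~\ref{S:prelim} fixes notation and states the classical results we use. In Section~\ref{S:rank} we find the rank variety $\VV_{\fg_{-1}}(\Delta(\mu))$ by one chain of equivalences, which gives the upper and lower bounds together. The integer $m$ arises there as the largest number of disjoint pairs of equal adjacent entries of $\mu$. In Section~\ref{S:complexity} we show that the complexity is the Krull dimension of $\Ext^\bullet_{\fg_{-1}}(\Delta(\mu),\C)$, and that the $z$-complexity is the Krull dimension of its space of highest weight vectors. Section~\ref{S:varieties} treats the remaining varieties.

Several ideas are borrowed. Heidersdorf and Weissauer \cite[Section~26]{HW} computed the Duflo--Serganova functor on Kac modules for an odd element of maximal rank in $\gl(n|n)$. Sherman \cite[Section~5]{Sh} extended their technique to certain elements of maximal rank in $\fp(n)$, identifying the action with a Chevalley--Eilenberg differential. Our addition is to allow every rank, where the Lie algebra is no longer reductive, and to handle its radical by Kostant's theorem. Symplectic invariants already appear in \cite{BK}, in the lower bound for $o=0$. The link between complexity and $\fg_{-1}$-cohomology comes from \cite[Theorem~3.3.1]{BKN4}, where it yields a lower bound for Kac modules. To reverse that inequality we split $M$ off from $M\otimes M^*\otimes M$, a standard device in modular representation theory. The grading arguments of Section~\ref{S:varieties} are versions of those in \cite{BKN2,BKN4}.

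\subsection{Additional Questions}
We bypass the explicit resolution of \cite{BK}. In particular we do not rederive its generating function, nor do we decide whether it is minimal. It would be interesting to know whether the present method can also reach the simple modules.

\section{Preliminaries}\label{S:prelim}

\subsection{The Lie Superalgebra of Type P}
The Lie superalgebra $\fg=\fp(n)\subseteq\gl(n|n)$ consists of the block matrices
\[
\begin{pmatrix}A&B\\ C&-A^t\end{pmatrix},\qquad B^t=B,\quad C^t=-C.
\]
We identify $\fg_0=\fg_\ev$, $\fg_1$, and $\fg_{-1}$ with the spaces of $n\times n$ blocks $A$, $B$, and $C$. The odd subalgebras $\fg_{\pm1}$ are abelian, and
\begin{equation}\label{E:brackets}
[C,B]=BC\in\fg_0,\qquad [A,B]=AB+BA^t\in\fg_1.
\end{equation}
Let $G=\GL(n)$ and let $N\subseteq G$ be the upper unitriangular subgroup. The $G$-orbits on $\fg_{-1}$ are classified by rank, which is always even. A skew form of rank $2k$ is given by its radical and a nondegenerate form on the quotient, so
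\begin{equation}\label{E:dimY}
\dim Y_k=2k(n-2k)+\binom{2k}{2}=\binom n2-\binom{n-2k}{2}.
\end{equation}

\subsection{Categories and Modules}
We say module for supermodule and ignore parity shifts. Put $\fq=\fg_0\oplus\fg_{-1}$ and define $\FF(\fq)$ in the same way as $\FF=\FF(\fg)$. For $\fa=\fg$ or $\fq$, the projectives of $\FF(\fa)$ are the direct summands of the modules $U(\fa)\otimes_{U(\fg_0)}W$, where $W$ is a finite-dimensional $G$-module. Projectives are preserved by induction and restriction between $\fq$ and $\fg$, and by tensoring with any module. The minimal projective resolution of a module is a direct summand of every projective resolution of it.

Fix $\mu$, $o$, and $m$ as in Theorem~\ref{T:main}. Let $L$ be the simple $G$-module of highest weight $\mu$, with $\fg_{-1}$ acting by zero. The thick Kac module is
\[
\Delta=\Delta(\mu)=U(\fg)\otimes_{U(\fq)}L=\Lambda^\bullet(\fg_1)\otimes L.
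\]

\subsection{Varieties}
If $x$ is an operator of square zero on a finite-dimensional space $M$, set $M_x=\ker x/\im x$. For a nonzero $M$ in $\FF$ the \emph{associated variety} is
\[
\XX_M=\{x\in\fg_\od\mid [x,x]=0,\ M_x\ne0\}.
\]
For $\fa=\fg$, $\ff$, or $\fg_{-1}$, the \emph{support variety} $\VV_{(\fa,\fa_\ev)}(M)$ is the support of $\HH^\bullet(\fa,\fa_\ev;M\otimes M^*)$ as a module over $\HH^\bullet(\fa,\fa_\ev;\C)$. For $\fa=\fg$ this module is $\Ext^\bullet_\FF(M,M)$ \cite[Theorem~2.5.1]{BKN1}. For $\fa=\fg_{-1}$ we write $\VV_{\fg_{-1}}(M)$.

Let $\fv$ be a purely odd abelian Lie superalgebra with basis $v_1,\dots,v_r$ and dual coordinates $\xi_1,\dots,\xi_r$. For a $\fv$-module $M$, the Koszul complex $\C[\fv]\otimes M$, with differential $\sum_i\xi_i\otimes v_i$, computes $\HH^\bullet(\fv,M)$ as a graded module over the polynomial ring $\C[\fv]=\HH^\bullet(\fv,\C)$. The following is the standard rank variety description (cf.\ \cite{AAH,BKN1}).

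\begin{lemma}\label{L:rank}
If $M$ is finite-dimensional, then $\HH^\bullet(\fv,M)$ is a finitely generated $\C[\fv]$-module with support $\{x\in\fv\mid M_x\neq0\}$.
\end{lemma}

\begin{proof}
The Koszul complex is free of finite rank over $\C[\fv]$, which gives finite generation. Let $D_0$ be its localization at $x$, put $t_i=\xi_i-\xi_i(x)$, and let $D_i=D_{i-1}/t_iD_{i-1}$. Multiplication by $t_i$ is injective on $D_{i-1}$. The long exact sequence and Nakayama's lemma therefore show that $D_{i-1}$ is acyclic if and only if $D_i$ is. Finally, $D_r$ is $M$ with differential $x$.
\end{proof}

Since $(M\otimes M^*)_x\cong M_x\otimes(M_x)^*$, it follows that $\VV_{\fg_{-1}}(M)=\{x\in\fg_{-1}\mid M_x\ne0\}$.

\subsection{Classical Results}\label{SS:classical}
Put $S=\C[\fg_{-1}]$ and $h=\lfloor n/2\rfloor$. Beyond standard homological and commutative algebra, we use four facts about general linear groups.

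\begin{enumerate}
\item[(A)] (Kostant \cite{Ko}.) Let $\fu\subseteq\gl(n)$ be the lower left block of size $(n-r)\times r$. As a $\gl(r)\oplus\gl(n-r)$-module, $\HH_\bullet(\fu,L)$ is a direct sum of simple modules, one for each subset $\{i_1<\dots<i_r\}$ of $\{1,\dots,n\}$. The $\gl(r)$-highest weight $\nu$ of this summand is given by $\nu_j=\mu_{i_j}-i_j+j$. (These are the first $r$ entries of $w(\mu+\rho)-\rho$ for the corresponding shuffle $w$.)
\item[(B)] (\cite[Section~12.3]{GW}.) The simple $\GL(2k)$-module of highest weight $\nu$ contains a nonzero $\mathfrak{sp}(2k)$-invariant vector if and only if $\nu_{2j-1}=\nu_{2j}$ for $1\le j\le k$.
\item[(C)] (\cite[Section~5.7]{GW}.) The ring $S^N$ is the polynomial ring $\C[p_1,\dots,p_h]$, where $p_j$ is the Pfaffian of the upper left $2j\times2j$ submatrix.
\item[(D)] (Had\v{z}iev; see \cite[Section~9]{Gr}.) If $G$ acts rationally on a finitely generated commutative algebra $R$, then $R^N$ is finitely generated. Consequently, if $E$ is a finitely generated $G$-equivariant $S$-module, then $E^N$ is finitely generated over $S^N$: take $R=S\oplus E$ with $E^2=0$.
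\end{enumerate}

\section{The Rank Variety}\label{S:rank}

\subsection{A Nonvanishing Criterion}
We will apply the following observation twice.

\begin{lemma}\label{L:corner}
A first quadrant spectral sequence of vector spaces with $E^2_{p,q}\cong V_p\otimes W_q$ has nonzero abutment if and only if $V_\bullet\ne0$ and $W_\bullet\ne0$.
\end{lemma}

\begin{proof}
The condition is clearly necessary. If it holds, take the least $p$ with $V_p\ne0$ and the least $q$ with $W_q\neq0$. Differentials leaving position $(p,q)$ end in a column to its left, and those arriving start in a row below it. All of them vanish, so $E^\infty_{p,q}=E^2_{p,q}\ne0$.
\end{proof}

\subsection{Kac Modules as Chevalley--Eilenberg Complexes}
We can now carry out the main calculation.

\begin{theorem}\label{T:rank}
Let $x\in\fg_{-1}$ have rank $2k$. Then $\Delta_x\ne0$ if and only if $k\le m$. That is, $\VV_{\fg_{-1}}(\Delta)=Y_m$.
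\end{theorem}

\begin{proof}
The case $k=0$ is trivial. Otherwise, acting by $G$, we may assume $x=\left(\begin{smallmatrix}J&0\\0&0\end{smallmatrix}\right)$ with $J$ invertible and skew-symmetric of size $2k$.

\smallskip
\noindent\textbf{Step 1: Passing to Lie algebra homology.}
Let $\fk$ be the space of symmetric $n\times n$ matrices with the bracket
\[
[B,B']_x=BxB'-B'xB.
\]
This is the commutator of the associative product $BxB'$ and it preserves symmetry. Hence $\fk$ is an ordinary Lie algebra and $\phi(B)=Bx$ defines a homomorphism $\phi:\fk\to\gl(n)$. We let $\fk$ act on $L$ through $\phi$. By \eqref{E:brackets}, in $\fg$ we have $[x,B]=\phi(B)$ and $[\phi(B),B']=[B,B']_x$. Commuting $x$ to the right in $\Delta=\Lambda^\bullet(\fg_1)\otimes L$ therefore gives
\begin{align*}
x(B_1\cdots B_d\otimes v)={}&\sum_i(-1)^{i-1}B_1\cdots\widehat{B_i}\cdots B_d\otimes\phi(B_i)v\\
&+\sum_{i<j}(-1)^{i+j-1}[B_i,B_j]_x\,B_1\cdots\widehat{B_i}\cdots\widehat{B_j}\cdots B_d\otimes v.
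\end{align*}
Up to an overall sign this is the Chevalley--Eilenberg differential. Thus $\Delta_x\cong\HH_\bullet(\fk,L)$.

\smallskip
\noindent\textbf{Step 2: Reducing to a nilradical.}
In block form,
\[
\phi\begin{pmatrix}P&Q^t\\ Q&R\end{pmatrix}=\begin{pmatrix}PJ&0\\ QJ&0\end{pmatrix}.
\]
So the image of $\phi$ is $\fs\ltimes\fu$, where $\fs=\{PJ\mid P^t=P\}=\mathfrak{sp}(2k)$ and $\fu$ is as in (A) with $r=2k$. An element $B$ of $\fz=\ker\phi$ satisfies $Bx=0$ and, by transposing, $xB=0$. Hence $\fz$ is central in $\fk$, and it acts by zero on $L$. The Hochschild--Serre spectral sequences \cite[Section~7.5]{We} for the ideals $\fz\subseteq\fk$ and $\fu\subseteq\fs\ltimes\fu$ therefore read
\begin{align*}
E^2_{p,q}&\cong\HH_p(\fs\ltimes\fu,L)\otimes\Lambda^q(\fz)\ \Longrightarrow\ \HH_{p+q}(\fk,L),\\
E^2_{p,q}&\cong\HH_p(\fs,\C)\otimes\HH_q(\fu,L)^{\fs}\ \Longrightarrow\ \HH_{p+q}(\fs\ltimes\fu,L).
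\end{align*}
In the second line we used that $\fs$ is semisimple, so that its nontrivial finite-dimensional simple modules have no homology. As $\Lambda^0(\fz)=\HH_0(\fs,\C)=\C$, Lemma~\ref{L:corner} yields
\[
\Delta_x\neq0\iff\HH_\bullet(\fs\ltimes\fu,L)\ne0\iff\HH_\bullet(\fu,L)^{\fs}\ne0.
\]

\smallskip
\noindent\textbf{Step 3: Applying Kostant's theorem.}
By (A) and (B), the last condition holds if and only if there are indices $i_1<\dots<i_{2k}$ such that
\[
(\mu_{i_{2j-1}}-\mu_{i_{2j}})+(i_{2j}-i_{2j-1}-1)=0\qquad(1\le j\le k).
\]
Both summands are nonnegative, so this says that $i_{2j-1}$ and $i_{2j}$ are adjacent positions in the same run. A run of size $a$ has room for exactly $\lfloor a/2\rfloor$ disjoint adjacent pairs. Summing over the runs, such indices exist if and only if $k\le(n-o)/2=m$.
\end{proof}

\section{Complexity}\label{S:complexity}

\subsection{Rates of Growth}
The \emph{rate of growth} of a sequence $(a_d)$ is the least integer $c\ge0$ with $a_d=O(d^{c-1})$. By the Hilbert--Serre theorem, the Hilbert function of a finitely generated graded module over a positively graded polynomial ring has rate of growth equal to the dimension of the module's support.

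For a finite-dimensional $G$-module $M$ let $\ell(M)=\dim M^N$, which is the number of its simple summands. Any finite-dimensional $G$-module $W$ has an $N$-stable filtration with trivial one-dimensional quotients. Since taking invariants is left exact,
\begin{equation}\label{E:length}
\ell(W\otimes M)\le\dim W\cdot\ell(M).
\end{equation}

Let $P_\bullet\to\Delta$ be the minimal projective resolution in $\FF$. By definition $c_\FF(\Delta)$ is the rate of growth of $\dim P_d$, and $c_z(\Delta)$ is that of the number of indecomposable summands of $P_d$. An indecomposable projective $P$ is a summand of $U(\fg)\otimes_{U(\fg_0)}M\cong\Lambda^\bullet(\fg_\od)\otimes M$ for some simple $G$-module $M$. So $1\le\ell(P)\le2^{n^2}$ by \eqref{E:length}, and \emph{$c_z(\Delta)$ is the rate of growth of $\ell(P_d)$.}

\subsection{Comparison with Cohomology}
Consider the graded $G$-equivariant $S$-module
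\[
E=\Ext^\bullet_{\fg_{-1}}(\Delta,\C)=\HH^\bullet(\fg_{-1},\Delta^*).
\]
By Lemma~\ref{L:rank} and Theorem~\ref{T:rank}, it is finitely generated with support $Y_m$. Projectives in $\FF(\fq)$ are free over $U(\fg_{-1})$, so the $G$-module $E^d$ may be computed by applying $\Hom_{\fg_{-1}}(-,\C)$ to any projective resolution of $\Delta$ in $\FF(\fq)$.

\begin{lemma}\label{L:compare}
Let $s$ denote either $\dim$ or $\ell$. There is a constant $K$ such that
\[
s(E^d)\le s(P_d)\le K\,s(E^d)\qquad\text{for all }d\ge0.
\]
\end{lemma}

\begin{proof}
Computing $E^d$ from $P_\bullet$ exhibits it as a subquotient of $P_d^*$. This gives the first inequality.

For $M$ in $\FF(\fq)$, a $G$-splitting of $M\to M/\fg_{-1}M$ induces a surjection $Q=U(\fq)\otimes_{U(\fg_0)}(M/\fg_{-1}M)\to M$ with kernel inside $\fg_{-1}Q$. Iterating, we obtain a projective resolution $Q_\bullet\to\Delta$ in $\FF(\fq)$ for which $\Hom_{\fg_{-1}}(Q_\bullet,\C)$ has zero differential. Hence $Q_d\cong\Lambda^\bullet(\fg_{-1})\otimes(E^d)^*$ as $G$-modules.

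The functor
\[
F:\FF(\fq)\to\FF,\qquad F(M)=U(\fg)\otimes_{U(\fq)}(L\otimes\Delta^*\otimes M),
\]
is exact and preserves projectives, so $F(Q_\bullet)$ is a projective resolution of $F(\Delta)$. As $\Delta^*\otimes\Delta$ is a $\fg$-module, the tensor identity gives $F(\Delta)\cong\Delta\otimes\Delta^*\otimes\Delta$. This contains $\Delta$ as a direct summand, because coevaluation followed by evaluation, $\Delta\to\Delta\otimes\Delta^*\otimes\Delta\to\Delta$, is the identity. Therefore $P_d$ is a direct summand of $F(Q_d)$. As $G$-modules,
\[
F(Q_d)\cong W\otimes(E^d)^*,\qquad\text{where } W=\Delta\otimes\Delta^*\otimes\Lambda^\bullet(\fg_{-1}).
\]
By \eqref{E:length} we may take $K=\dim W$.
\end{proof}

\subsection{Complexity and z-Complexity}
It remains to compute two Krull dimensions.

\begin{theorem}\label{T:complexity}
We have $c_\FF(\Delta)=\dim Y_m=\binom n2-\binom o2$ and $c_z(\Delta)=m$.
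\end{theorem}

\begin{proof}
By Lemma~\ref{L:compare}, $c_\FF(\Delta)$ is the rate of growth of $\dim E^d$. This equals $\dim Y_m$, which is given by \eqref{E:dimY}.

Likewise $c_z(\Delta)$ is the rate of growth of $\dim(E^d)^N$. By (D), this is the dimension of the support of $E^N$ over $S^N$. Let $f\in S^N$. The localization $E[f^{-1}]$ is a rational $N$-module whose invariants are $E^N[f^{-1}]$. A nonzero rational module for a unipotent group has nonzero invariants, so
\[
E^N[f^{-1}]=0\iff E[f^{-1}]=0\iff f\text{ vanishes on }Y_m.
\]
Thus the support of $E^N$ is cut out by the kernel of the restriction map $S^N\to\C[Y_m]$. By (C), $S^N=\C[p_1,\dots,p_h]$. The Pfaffians $p_j$ with $j>m$ vanish on $Y_m$. The others are algebraically independent on $Y_m$, since $p_j=t_1\cdots t_j$ on the block diagonal matrix with blocks $\left(\begin{smallmatrix}0&t_i\\-t_i&0\end{smallmatrix}\right)$, $1\le i\le m$, followed by zeros. So the kernel is $(p_{m+1},\dots,p_h)$ and the support has dimension $m$.
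\end{proof}

\section{Support and Associated Varieties}\label{S:varieties}

\subsection{Varieties for the Whole Superalgebra}
Grade each module in $\FF$ by the eigenvalues of the identity matrix of $\gl(n)$, so that $\fg_{\pm1}$ acts with degree $\pm2$. Write $x\in\fg_\od$ as $x_++x_-$ with $x_\pm\in\fg_{\pm1}$.

\begin{lemma}\label{L:leading}
Let $x_\pm$ be operators of degree $\pm2$ on a finite-dimensional $\Z$-graded space $M$, and suppose $x=x_++x_-$ has square zero. If $\ker x_+=\im x_+$, then $M_x=0$.
\end{lemma}

\begin{proof}
Let $0\neq v\in\ker x$. The top degree component of $v$ is killed by $x_+$, so it equals $x_+w$ for a homogeneous $w$. Then $v-xw\in\ker x$ is zero or has smaller top degree. By induction $v\in\im x$.
\end{proof}

\begin{theorem}\label{T:varieties}
We have $\XX_\Delta=Y_m$ and $\VV_{(\fg,\fg_\ev)}(\Delta)=\{0\}$.
\end{theorem}

\begin{proof}
The module $\Delta$ is free over $\Lambda^\bullet(\fg_1)$, so $\Delta_{x_+}=0$ whenever $x_+\ne0$. By Lemma~\ref{L:leading}, $\XX_\Delta\subseteq\fg_{-1}$. Theorem~\ref{T:rank} then gives $\XX_\Delta=Y_m$.

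By Frobenius reciprocity, $\Ext^d_\FF(\Delta,\Delta)\cong\Ext^d_{\FF(\fq)}(L,\Delta)\cong\Hom_G(L,\HH^d(\fg_{-1},\Delta))$. Now $L$ lies in degree $\sum_i\mu_i$, whereas the Koszul cochains $S^d\otimes\Delta$ lie in degrees at least $2d+\sum_i\mu_i$. So this group vanishes for $d>0$, and the support variety is $\{0\}$.
\end{proof}

\subsection{The Detecting Subalgebra}\label{SS:detecting}
Let $e_{i,j}$ denote the $n\times n$ matrix units. For $1\le i\le h$ put
\[
b_i=e_{i,h+i}+e_{h+i,i}\in\fg_1,\qquad c_i=e_{i,h+i}-e_{h+i,i}\in\fg_{-1}.
\]
As in \cite{BK}, the detecting subalgebra $\ff$ has odd part spanned by these elements and even part $\ff_\ev=[\ff_\od,\ff_\od]$. By \eqref{E:brackets}, $\ff_\ev$ is spanned by the diagonal matrices $e_{i,i}-e_{h+i,h+i}$. Hence it is central in $\ff$ and acts semisimply on every module in $\FF$.

\begin{theorem}\label{T:detecting}
We have $\VV_{(\ff,\ff_\ev)}(\Delta)=\ff_\od\cap Y_m$. This variety consists of the sums $\sum_ia_ic_i$ with at most $m$ nonzero coefficients, and it has dimension $m$.
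\end{theorem}

\begin{proof}
The graded space $M=(\Delta\otimes\Delta^*)^{\ff_\ev}$ is a module for the odd abelian superalgebra $\ff/\ff_\ev\cong\ff_\od$. Because $\ff_\ev$ is central, the relative cochain complex for $\HH^\bullet(\ff,\ff_\ev;\Delta\otimes\Delta^*)$ is the Koszul complex $\C[\ff_\od]\otimes M$, and $\HH^\bullet(\ff,\ff_\ev;\C)=\C[\ff_\od]$. By Lemma~\ref{L:rank},
\[
\VV_{(\ff,\ff_\ev)}(\Delta)=\{x\in\ff_\od\mid M_x\ne0\}.
\]
For $y\in\ff_\od\cap\fg_{\pm1}$ we have $M_y\cong\End_{\ff_\ev}(\Delta_y)$, since taking $\ff_\ev$-invariants is exact. So $M_y=0$ if and only if $\Delta_y=0$. Now let $x\in\ff_\od$. If $x_+\ne0$, then $M_{x_+}=0$, and $M_x=0$ by Lemma~\ref{L:leading}. If $x_+=0$, then $M_x\neq0$ exactly when $x\in Y_m$, by Theorem~\ref{T:rank}. This proves the first assertion. The others follow because the rank of $\sum_ia_ic_i$ is twice the number of nonzero $a_i$.
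\end{proof}

Part (1) of Theorem~\ref{T:main} is Theorem~\ref{T:complexity}. Part (2) is Theorems~\ref{T:rank}, \ref{T:varieties}, and \ref{T:detecting}. Comparing the dimensions found in these theorems gives part (3), which completes the proof.

\end{document}
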